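# Gaussian Whittle–Matérn fields on dense networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour of Gaussian Whittle–Matérn fields on dense planar networks. The networks have mesh size $N^{-1/2}$, hence about $N$ edges, and include the Poisson–Voronoi and Poisson–Delaunay tessellations. The field with exponent $\alpha>1$ is uniformly close to a planar Matérn field of smoothness $\alpha-1$, although its smoothness along each edge is $\alpha-1/2$. We then find the exact exponents at which the network starts to matter. Given $N^\theta$ exact observations, $\theta<1$, the two models are asymptotically indistinguishable if
$$\theta<\min\Big\{\frac{2\alpha-2}{2\alpha-1},\ \frac12,\ \frac1\alpha\Big\}.$$
Above this threshold the network model separates from the whole Matérn family, even if anisotropy and a nugget are allowed. Euclidean kriging remains asymptotically optimal when $\theta(\alpha-1)<1$, and loses a power of $N$ when $\theta(\alpha-1)>1$. The proofs rest on a quantitative local limit theorem for the heat kernel of the network.

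## 1. Introduction

Traffic speeds, accidents and crimes are recorded along streets, and models for such data are increasingly specified on the street network itself. The standard covariance models based on a network distance give only rough fields [1]. Bolin, Simas and Wallin [2] avoided this restriction by defining a field on any compact metric graph $\Gamma$ through
$$(\kappa^2-\Delta_\Gamma)^{\alpha/2}(\tau u)=\mathcal W. \tag{1}$$
Here $\Delta_\Gamma$ is the Kirchhoff Laplacian, $\mathcal W$ is Gaussian white noise and $\alpha>1/2$. Along an edge, (1) is the equation of a Matérn process with smoothness $\alpha-1/2$.

The results of [2], and the later Markov and infill theory [3, 4], concern a fixed graph. In a city the graph is dense: the correlation range may span many edges, and most edges carry no sensor. A Matérn field in the plane is then an obvious competitor, and the comparisons that we know of are empirical (see, e.g., [5]). This leaves two basic questions. Which field does (1) produce on a dense network? How many observations are needed before the network makes a difference?

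We answer both questions for a class of random networks that contains standard street models from stochastic geometry [6]. For $\alpha>1$ the solution is uniformly close to a planar Matérn field, and half a derivative is lost in the limit. For $\alpha\le1$ all correlations at a fixed distance vanish. The second question has two answers, one for detecting the network and one for prediction. For example, take the differentiable Markov model $\alpha=2$ on a network with $N$ edges. About $\sqrt N$ exact observations reveal that the field is not Matérn, yet ignoring the network costs nothing in prediction, to leading order, with $N^{1-\delta}$ observations. The exponents depend on $\alpha$ alone.

The closest earlier work comes from homogenization. Qualitative limits are known for random singular structures [7] and for random walks on Delaunay triangulations [8], and a continuum equation for dense metric graphs is derived in [9]. Gaussian free fields and bi-Laplacian fields in random lattice media converge as random distributions [10]. Graph Matérn fields converge when the neighbourhood size diverges [11]. These results do not compare the laws of a growing number of exact observations, which requires pointwise estimates with the optimal exponent. Such a heat kernel estimate was proved for lattice percolation clusters by Dario and Gu [12]; see [13] for spectral estimates on Poisson point clouds. We prove one for general planar networks, using the sensitivity method of Gloria and Otto [14] together with planarity. To our knowledge, the uniform approximation and both thresholds are new.

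Section 2 introduces the networks. The approximation results are stated in Section 3 and the thresholds in Section 4. They are proved in Sections 5 and 6, and Section 7 discusses their scope. Standard Euclidean facts are collected in the Appendix.

## 2. Dense networks and notation

### 2.1. Random networks and notation

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, with distance $|x-y|$ and open discs $B(x,R)$. Let $1/\varepsilon$ be a large integer, $N=\varepsilon^{-2}$ and $\mathcal Z=\varepsilon\mathbb Z^2/\mathbb Z^2$.

A *network* is a finite union $\Gamma\subset\mathbb T$ of line segments, viewed as a metric graph. Its length is $|\Gamma|$, and $m=ds/|\Gamma|$ is the normalized length measure. Its *faces* $F$ are the components of $\mathbb T\setminus\Gamma$, and $\ell(F)=\operatorname{diam}F+|\partial F|$. The space $H^1(\Gamma)$ consists of the continuous functions that are $H^1$ on each edge. A prime denotes the derivative along an oriented edge, and $\mathbf t$ is the unit tangent. We put
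$$\mathcal E(f,g)=\varepsilon\int_\Gamma f'g'\,ds,\qquad \mathcal E(f;B)=\varepsilon\int_{\Gamma\cap B}|f'|^2ds,\qquad \mathcal E(f)=\mathcal E(f;\mathbb T).$$

A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $X\prec Y$ if, for every $\delta>0$, w.o.p. $|X|\le N^\delta Y$. This is required simultaneously for all locations, times, designs and test functions in the statement. The symbols $\lesssim$ and $\asymp$ hide constants independent of $N$.

Let $\Gamma$ be a measurable function of i.i.d. variables $(\omega_z)_{z\in\mathcal Z}$, such that shifting the variables translates $\Gamma$. A superscript $z$ means that $\omega_z$ is replaced by an independent copy. We always assume the following.

**(A1)** W.o.p. $\Gamma$ and the boundary of each face are connected. Further, $\ell(F)\prec\varepsilon$, the number of faces meeting any disc of radius $\varepsilon$ is $\prec1$, and $\mathsf E\big(\varepsilon|\Gamma|+\varepsilon^{-1}\sum_F\ell(F)^3\big)\lesssim1$.

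**(A2)** For every $\delta>0$, w.o.p. $\Gamma$ and $\Gamma^z$ agree outside $B(z,\varepsilon N^\delta)$.

By replacing $\Gamma$ with the square grid on a shift-invariant event of negligible probability, we may suppose that $\Gamma$ and its face boundaries are always connected, that $\ell(F)\le1/100$, and that $|\Gamma|\le N$.

The lower bounds need one more condition. Fix $c_0>0$. A vertex $v$ is an *unbalanced junction* if $\Gamma\cap B(v,2c_0\varepsilon)$ consists of $d_v$ radii with unit directions $\xi_e$, where $3\le d_v\le1/c_0$, and $b_v=\sum_e\xi_e$ satisfies $|b_v|\ge c_0$. A T-junction is an example. The *star* of $v$ is $\Gamma\cap B(v,c_0\varepsilon)$. Different stars are disjoint.

**(A3)** For some $c_0>0$, the expected number of unbalanced junctions is at least $c_0N$.

**Example 1.** The Voronoi and Delaunay networks of a Poisson process of intensity $N$ satisfy (A1)–(A3). Let $\omega_z$ be the configuration in the lattice cell at $z$.

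W.o.p. every disc of radius $\varepsilon$ contains $\prec1$ points, and every disc of radius $\varepsilon N^\delta/10$ contains points of at least two cells. The faces are then small convex polygons determined by nearby points. This gives (A2) and the pathwise part of (A1). The moment bound follows from Mecke's formula and the void probability $e^{-\pi NR^2}$.

For (A3), each of the following occurs in a given cell with probability bounded below. Three points approximate a fixed acute scalene triangle, with no other point nearby, which gives an unbalanced Voronoi vertex. Alternatively, the triangle also contains a fourth point away from its Fermat point, which gives an unbalanced Delaunay vertex.

A connected periodic network with bounded faces, scaled by $\varepsilon$, also satisfies (A1) and (A2). It satisfies (A3) if it has an unbalanced junction.

### 2.2. Geometric estimates

In all proofs, $\delta>0$ is small and fixed, and $r=\varepsilon N^\delta$. We write $X\lessapprox Y$ if w.o.p. $|X|\le N^{C\delta}Y$, with $C$ independent of $\delta$. If $X$ and $Y$ do not depend on $\delta$, proving this for every small $\delta$ gives $X\prec Y$.

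**Lemma 1.** *Let $X=X(\omega)$ satisfy $|X|\le N^C$, and let $Y\ge N^{-C}$ be deterministic. If $\sum_z(X-X^z)^2\lessapprox Y^2$, then $X-\mathsf EX\lessapprox Y$.*

*Proof.* The moment form of the Efron–Stein inequality [15, Theorem 2] gives
$$\|X-\mathsf EX\|_{L_q}\le C\sqrt q\,\Big\|\Big(\sum_z(X-X^z)^2\Big)^{1/2}\Big\|_{L_q},\qquad q\ge2.$$
The exceptional event contributes a negligible amount. Apply Markov's inequality with $q$ arbitrarily large. ∎

**Lemma 2.** *The following hold w.o.p., with constants independent of $\delta$, for $r\le R\le1$.*

(i) *$\varepsilon|\Gamma|\asymp1$ and $\varepsilon|\Gamma|-\varepsilon\mathsf E|\Gamma|\prec\varepsilon$. Discs and squares of size $R$ have $m$-measure $\asymp R^2$.*

(ii) *The faces meeting $B(x,R)$ satisfy $\sum\ell(F)^3\lesssim\varepsilon R^2$.*

(iii) *Under (A3), every square of side $R$ contains $\gtrsim R^2/\varepsilon^2$ stars of unbalanced junctions.*

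(iv) *There is a probability measure $\varpi$ on $\Gamma\times\mathbb T$, with marginals $m$ and $dx$, on whose support $|s-x|\prec\varepsilon$.*

*Proof.* Let $Q$ be an axis-parallel rectangle with sides at most $R$. Let $X(Q)$ be $\varepsilon|\Gamma\cap Q|$, or $\varepsilon^{-1}\sum\ell(F)^3$ over the faces with centroid in $Q$, or $\varepsilon^2$ times the number of unbalanced junctions in $Q$.

Resampling $\omega_z$ changes $X(Q)$ by $\lessapprox\varepsilon^2$, and only when $z$ is within $3r$ of $Q$. If $Q$ is a union of lattice cells, Lemma 1 and stationarity give
$$X(Q)-\operatorname{area}(Q)\,\mathsf EX(\mathbb T)\prec\varepsilon R.$$
For other rectangles, the boundary cells contribute $\prec\varepsilon R$. This proves (ii) and (iii). It also proves (i), because
$$1\le\sum_F(\operatorname{diam}F)^2\le(2|\Gamma|)^{1/2}\Big(\sum_F\ell(F)^3\Big)^{1/2}$$
gives $\varepsilon|\Gamma|\gtrsim1$. In particular, $m(Q)-\operatorname{area}(Q)\prec\varepsilon R$.

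For (iv) we use the construction of [16]. Bisect the unit square alternately in the two directions until the sides are $\asymp r$. Cut a second copy in parallel, so that the rectangle $Q'$ corresponding to $Q$ has area $m(Q)$. When $Q$ has size $R$, the cut of $Q'$ is at relative position $1/2+O(\varepsilon N^{\delta/2}/R)$. Each step therefore increases the largest distance between corresponding sides by $O(\varepsilon N^{\delta/2})$, and this distance stays $o(r)$ during the $O(\log N)$ steps.

The sum of $m|_Q\otimes dx|_{Q'}/m(Q)$ over the final rectangles has displacement $O(r)$. Since $\delta$ is arbitrary, a coupling that minimizes the largest displacement satisfies (iv). ∎

Planarity enters through the following observation. Let $\mathcal C$ be compact and connected. The boundaries of the faces whose closures meet $\mathcal C$ form a connected set $\Gamma_{\mathcal C}\supset\Gamma\cap\mathcal C$, since these closed faces cover $\mathcal C$ and meet each other only along their boundaries. Hence
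$$\operatorname*{osc}_{\Gamma_{\mathcal C}}f\le\sum_{\bar F\cap\mathcal C\ne\emptyset}\ell(F)^{1/2}\Big(\int_{\partial F}|f'|^2ds\Big)^{1/2}. \tag{2}$$

**Lemma 3.** *For $f\in H^1(\Gamma)$ and $r\le R\le1$,*
$$\Big(\operatorname*{osc}_{\Gamma\cap B(x,R)}f\Big)^2\lessapprox\mathcal E(f;B(x,4R)).$$
*In particular, $\sup_\Gamma|f|^2\prec\|f\|^2_{L_2(m)}+\mathcal E(f)$.*

*Proof.* On each face, let $\hat f$ be the value of $f$ at a chosen boundary point. For $s\in\Gamma\cap B(x,R)$, apply (2) to the shortest segment from $s$ to a uniform point of $B(x,R)$. It meets $\bar F$ with probability $\pi_F\lesssim r/(r+\operatorname{dist}(s,F))$, and $\sum_F\pi_F^2\lessapprox1$ by (A1). Average and use the Cauchy–Schwarz inequality. This shows that $f(s)$ differs from the mean of $\hat f$ over $B(x,R)$ by $\lessapprox\mathcal E(f;B(x,4R))^{1/2}$. ∎

## 3. Whittle–Matérn fields on dense networks

Fix $\kappa>0$ and let $L=\kappa^2-\Delta_\Gamma$. Functions in the domain of $\Delta_\Gamma$ are continuous, and their outward derivatives sum to zero at each vertex. Let $p_t$ be the kernel of $e^{t\Delta_\Gamma}$ with respect to $m$. We normalize (1) by $\tau^2=1/|\Gamma|$. By the spectral expansion in [2], $u$ then has covariance
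$$\varrho(s,s')=c_\alpha\int_0^\infty t^{\alpha-1}e^{-\kappa^2t}p_t(s,s')\,dt,\qquad c_\alpha^{-1}=\int_0^\infty t^{\alpha-1}e^{-t}dt. \tag{3}$$
All laws of fields are conditional on $\Gamma$ and on the observation sites, and $\mathsf E_\Gamma$ denotes the corresponding expectation.

For a positive definite matrix $A$, let $\bar p_t$ be the heat kernel of $\nabla\cdot A\nabla$ on $\mathbb T$. For $\alpha>1$, let $U$ be the centred Gaussian field whose covariance $\bar\varrho(x-y)$ is (3) with $\bar p_t$ in place of $p_t$. This is the periodized planar Matérn field with anisotropy $A$ and smoothness $\nu$, where from now on
$$\nu=\alpha-1,\qquad\beta=\min\{\nu,1\}.$$
We regard $L_2(m)$ and $L_2(\mathbb T)$ as subspaces of $\mathcal H=L_2(\varpi)$, whose norm is $\|\cdot\|$. The proofs of the following results are given in Section 5.

**Theorem 1 (Local limit theorem).** *There is a deterministic symmetric matrix $A=A_N$, with $cI\le A\le I$, such that for $s\in\Gamma$ and $t>0$,*
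$$\|p_t(s,\cdot)-\bar p_t(s,\cdot)\|\prec\varepsilon(1+1/t),\qquad\|p_t(s,\cdot)\|^2\prec1+1/t. \tag{4}$$
*Moreover, for $s,s'\in\Gamma$,*
$$p_t(s,s')-\bar p_t(s,s')\prec\varepsilon(1+1/t)^{3/2},\qquad p_t(s,s')\prec(1+1/t)e^{-|s-s'|^2/(5t)}. \tag{5}$$

This matrix $A$ is used in the rest of the paper.

**Theorem 2.** *For $\alpha>1$, the fields $u$ and $U$ can be coupled so that*
$$\mathsf E_\Gamma\sup_{s\in\Gamma}|u(s)-U(s)|^2\prec N^{-\beta}.$$

**Corollary 1.** *Fix $d_0>0$. W.o.p., uniformly over $|s-s'|\ge d_0$, the correlation of $u(s)$ and $u(s')$ is $O(1/\log N)$ if $\alpha=1$. It is $\prec N^{\alpha-1}$ if $1/2<\alpha<1$.*

**Remark 1.** In Example 1, symmetry gives $A_N=a_NI$, and $a_N$ converges. Indeed, for $N\le N'\le4N$, rescale both networks to unit intensity and couple them to agree on a disc of radius $\sqrt N/8$. Near its centre, the heat kernels with respect to length at time $N^{1-\delta}$ differ negligibly, by the second bound in (5). The first bound and Lemma 2(i) then give $a_N-a_{N'}\prec\varepsilon$, which is summable over dyadic scales.

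## 4. Thresholds for detection and prediction

Fix $\alpha>1$ and $0<\theta<1$. Let $1/h$ be an integer with $n=h^{-2}=N^{\theta+o(1)}$. Let $Q_1,\dots,Q_n$ be the squares of side $h/2$ centred at the points of $h\mathbb Z^2/\mathbb Z^2$. A *design* $S$ consists of one site $s_i\in\Gamma\cap Q_i$ for each $i$. In the *random design*, the sites are independent and uniform with respect to length. We write $f_S=(f(s_i))_{i\le n}$, and $\Sigma$ and $\bar\Sigma$ for the covariance matrices of $u_S$ and $U_S$. The total variation distance between centred Gaussian laws is denoted by $\operatorname{TV}(\cdot,\cdot)$.

Let $\mathcal M$ be the set of matrices
$$\check\Sigma=\big(\check\varrho(s_i-s_j)\big)_{i,j}+\sigma^2I,$$
where $\check\varrho$ is the kernel of $\check\tau^{-2}(\check\kappa^2-\nabla\cdot\check A\nabla)^{-\check\alpha}$. The nugget $\sigma^2\ge0$ is arbitrary. The other parameters range over any fixed compact set on which $\check\tau,\check\kappa>0$, $\check A$ is positive definite and $\check\alpha>1$. Define
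$$\theta_*(\alpha)=\min\Big\{\frac{2\alpha-2}{2\alpha-1},\ \frac12,\ \frac1\alpha\Big\}.$$

**Theorem 3 (Detection).**

(i) *For all designs,*
$$\operatorname{TV}(\Sigma,\bar\Sigma)^2\prec\frac{n^{2\alpha-1}}{N^{2\alpha-2}}+\frac{n^2}{N}+\frac{n^\alpha}{N}.$$
*Thus, if $\theta<\theta_*(\alpha)$, then w.o.p. $\operatorname{TV}(\Sigma,\bar\Sigma)\le N^{-c}$ for some $c>0$.*

(ii) *Assume (A3) and $\theta>\theta_*(\alpha)$. For the random design and some $c>0$, w.o.p.*
$$\inf_{\check\Sigma\in\mathcal M}\operatorname{TV}(\Sigma,\check\Sigma)\ge1-N^{-c}.$$

Next, let $I_\Gamma$ and $I_E$ map a data vector to the kriging predictor based on $\varrho$ and $\bar\varrho$, respectively. Their errors under the network model are
$$R_\Gamma^2=\mathsf E_\Gamma\int_\Gamma(u-I_\Gamma u_S)^2dm,\qquad R_E^2=\mathsf E_\Gamma\int_\Gamma(u-I_Eu_S)^2dm.$$

**Theorem 4 (Prediction).** *The following hold for all designs.*

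(i) *$n^{-\nu}\prec R_\Gamma^2\prec n^{-\nu}$ and $0\le R_E-R_\Gamma\prec N^{-\beta/2}$.*

(ii) *If $\theta(\alpha-1)<1$, then w.o.p. $R_E/R_\Gamma\le1+N^{-c}$ for some $c>0$.*

(iii) *If $\theta(\alpha-1)>1$ and (A3) holds, then w.o.p. $N^{-1}\lesssim R_E^2\prec N^{-1}$. Hence $R_E^2/R_\Gamma^2=N^{\theta(\alpha-1)-1+o(1)}$.*

The table summarizes the two theorems.

| Exponent | Undetectable for | Feature that reveals the network | Euclidean kriging optimal for |
|---|---|---|---|
| $1<\alpha<3/2$ | $\theta<\frac{2\alpha-2}{2\alpha-1}$ | lower variance at junctions | all $\theta<1$ |
| $3/2\le\alpha\le2$ | $\theta<1/2$ | Kirchhoff condition | all $\theta<1$ |
| $\alpha>2$ | $\theta<1/\alpha$ | Kirchhoff condition | $\theta<1/(\alpha-1)$ |

**Remark 2.** For $\theta<\theta_*$, any smoothness estimator that is consistent under the planar model converges to $\alpha-1$ under the network model.

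## 5. Proofs of the results in Section 3

For $j=1,2$, let the *corrector* $\chi_j\in H^1(\Gamma)$ minimize $\int(\mathbf t_j+\chi_j')^2ds$, with $\int\chi_j\,dm=0$. The function $\psi_j=x_j+\chi_j$ is defined locally, and its derivative is defined globally. It is harmonic, meaning that $\mathcal E(\psi_j,\phi)=0$ for all $\phi\in H^1(\Gamma)$.

**Proposition 1.** *We have $\chi_j\prec\varepsilon$ and $\mathcal E(\psi_j;B(x,\varepsilon))\prec\varepsilon^2$. If $K$ is a deterministic vector field with $|K(y)|\lesssim(|y-x_0|+\varepsilon)^{-1}$ for some $x_0$, then*
$$X_K=\varepsilon\int_\Gamma\psi_j'\,K\cdot\mathbf t\,ds\quad\text{satisfies}\quad X_K-\mathsf EX_K\prec\varepsilon.$$

*Proof.* Drop the index on $\chi_j$ and $\psi_j$. Let $\mathrm P(b)$ be the statement that $\mathcal E(\psi;B(x,\varepsilon))\prec\varepsilon^2N^{2b}$. Since $\mathcal E(\psi)\le\varepsilon|\Gamma|$, the statement $\mathrm P(1/2)$ holds.

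*Step 1: $\mathrm P(b)$ implies $\operatorname{osc}\chi\prec\varepsilon N^b$ and $X_K-\mathsf EX_K\prec\varepsilon N^b$.*

Fix $z$ and write $B_k=B(z,kr)$. We transplant $\psi^z$ from $\Gamma^z$ to $\Gamma$. Let $a$ be a value of $\psi^z$ in $B_1$. Let $\zeta$ equal one on $B_1$ and zero outside $B_2$, with $|\nabla\zeta|\le1/r$. Define on $\Gamma$
$$\hat\psi=a+(1-\zeta)(\psi^z-a),\qquad\hat\chi^z=\hat\psi-x_j.$$
By (A2), $\hat\chi^z\in H^1(\Gamma)$, and it equals $\chi^z$ outside $B_2$. Lemma 3 and $\mathrm P(b)$, applied to $\Gamma^z$, give
$$\mathcal E(\hat\psi;B_4)\lessapprox\varepsilon^2N^{2b},\qquad\sup_{\Gamma\cap B_4}|\hat\psi-a|+\sup_{\Gamma^z\cap B_4}|\psi^z-a|\lessapprox\varepsilon N^b. \tag{6}$$

Let $\phi\in H^1(\Gamma)$, let $a'$ be a value of $\phi$ in $B_1$, and let $\zeta_1$ be a similar cutoff between $B_2$ and $B_3$. The function $(1-\zeta_1)(\phi-a')$ vanishes on $B_2$, so it is a test function on $\Gamma^z$. Harmonicity of $\psi$ and $\psi^z$, followed by (6) and Lemma 3, yields
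$$\mathcal E(\hat\chi^z-\chi,\phi)=\mathcal E(\hat\psi,\zeta_1(\phi-a'))\lessapprox\varepsilon N^b\,\mathcal E(\phi;B_{12})^{1/2}.$$
The discs $B_{12}$ have overlap $\lessapprox1$ as $z$ varies. By the Riesz representation theorem, every linear functional with $\Lambda(f)^2\lessapprox\mathcal E(f)$ therefore satisfies
$$\sum_z\Lambda(\hat\chi^z-\chi)^2\lessapprox\varepsilon^2N^{2b}. \tag{7}$$

First let $\Lambda$ be the difference of the averages over $\Gamma\cap B(x,r)$ and $\Gamma\cap B(y,r)$, with $x,y\in\mathcal Z$. An average over a null set is taken to be zero. Lemma 3 shows that (7) applies, and $X=\Lambda(\chi)$ has mean zero by stationarity. We have $X^z=\Lambda(\hat\chi^z)$ unless $z$ is within $3r$ of $x$ or $y$. For those $\lessapprox1$ sites, the difference is $\lessapprox\varepsilon N^b$ by (6). Since $|\chi|\le2|\Gamma|$, Lemma 1 applies and gives $X\lessapprox\varepsilon N^b$. Lemma 3 bounds the oscillation on each $B(x,r)$ by the same amount. This proves the bound on $\operatorname{osc}\chi$.

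Next let $\Lambda(f)=\varepsilon\int f'K\cdot\mathbf t\,ds$. Here (7) applies because $\varepsilon\int_\Gamma|K|^2ds\lessapprox1$. The difference $X_K^z-X_K-\Lambda(\hat\chi^z-\chi)$ consists of integrals over $B_2$, and is $\lessapprox\varepsilon^2N^b\sup_{B_2}|K|$. The squares of these terms sum to $\lessapprox\varepsilon^2N^{2b}$. Lemma 1 completes the step.

*Step 2: there is a fixed $\gamma\in(0,1)$ such that $\mathrm P(b)$ implies $\mathrm P((1-\gamma)b)$ for $0<b\le1/2$.*

Now write $D_R=B(x,R)$, with $r\le R\le1/16$. Testing harmonicity with a squared cutoff times $\psi$ minus a constant, and using Lemma 2(i), gives
$$\mathcal E(\psi;D_R)\lesssim\Big(\operatorname*{osc}_{\Gamma\cap D_{2R}}\psi\Big)^2. \tag{8}$$
By the maximum principle, this oscillation is at most the oscillation on $\Gamma\cap\partial D_\rho$ for every $\rho\in[2R,3R]$. Apply (2) to these circles and integrate in $\rho$. A face is met for a set of radii of length at most $\ell(F)$. Lemma 2(ii) thus gives
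$$R\operatorname*{osc}_{\Gamma\cap D_{2R}}\psi\lesssim(\varepsilon R^2)^{1/2}\Big(\int_{\Gamma\cap D_{4R}\setminus D_R}|\psi'|^2ds\Big)^{1/2}.$$
Hence $\mathcal E(\psi;D_R)\le C\,\mathcal E(\psi;D_{4R}\setminus D_R)$, with $C$ independent of $\delta$. Adding $C\mathcal E(\psi;D_R)$ to both sides, which is Widman's hole-filling device, gives $\mathcal E(\psi;D_R)\le4^{-2\gamma}\mathcal E(\psi;D_{4R})$. Iterate from $r$ to $R=\varepsilon N^b/16$, and use (8) and Step 1:
$$\mathcal E(\psi;D_r)\lesssim(r/R)^{2\gamma}(R+\operatorname{osc}\chi)^2\lessapprox\varepsilon^2N^{2(1-\gamma)b}.$$

Step 2 shows that $\mathrm P(b)$ holds for all $b>0$. The proposition follows from Step 1. ∎

Define
$$\hat A_{jk}=\int\psi_j'\mathbf t_k\,dm=\int\psi_j'\psi_k'\,dm,\qquad A=\frac{\mathsf E(|\Gamma|\hat A)}{\mathsf E|\Gamma|}.$$
By harmonicity, the vector measure $J_j=\psi_j'\mathbf t\,m$ on $\mathbb T$ is divergence free. It therefore has a stream function $\Theta_j$ of bounded variation and mean zero:
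$$J_j=\hat Ae_j\,dx+\nabla^\perp\Theta_j.$$
Let $M$ denote convolution with a smooth even probability density, rescaled to be supported in $B(0,\varepsilon)$.

**Proposition 2.** *We have $cI\le A\le I$, $\hat A-A\prec\varepsilon$ and $\int_{B(x,\varepsilon)}|\Theta_j|\prec\varepsilon^3$.*

*Proof.* Minimality of the corrector gives $\hat A\le I$. For the lower bound, lift $\psi=\sum_j\xi_j\psi_j$ to $\mathbb R^2$. It increases by $\xi_j$ under translation by $e_j$. Apply (2) to unit segments parallel to $e_j$ and average over them. This gives
$$|\xi_j|\lesssim\Big(\sum_F\ell(F)^3\Big)^{1/2}\Big(\int_\Gamma|\psi'|^2ds\Big)^{1/2}\lesssim(\xi^\top\hat A\xi)^{1/2}.$$
Proposition 1 with constant $K$, together with Lemma 2(i), gives $\hat A-A\prec\varepsilon$.

For $x\in\mathcal Z$ we have $M\Theta_j(x)=X_K/(\varepsilon|\Gamma|)$, where $K$ is the rotated gradient of the mollified Green function of $\mathbb T$ with pole $x$. Thus $\int K=0$ and $|\nabla^kK(y)|\lesssim(|y-x|+\varepsilon)^{-1-k}$ for $k=0,1$. By Proposition 1,
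$$|J_j|(B(x,\varepsilon))\prec\varepsilon^2. \tag{9}$$
The measure $\mathsf E(\varepsilon|\Gamma|J_j)$ is $\mathcal Z$-periodic, with variation $\prec\varepsilon^2$ per cell. If $K$ is replaced by its average on each cell, the integral against this measure vanishes. The error of that replacement shows that $\mathsf EX_K\prec\varepsilon^3\sum_z(|z-x|+\varepsilon)^{-2}\prec\varepsilon$.

Hence $M\Theta_j(x)\prec\varepsilon$. The Poincaré inequality for functions of bounded variation and (9) give $\int_{B(x,2\varepsilon)}|\Theta_j-M\Theta_j(x)|\prec\varepsilon^3$, which finishes the proof. ∎

*Proof of Theorem 1.* We use a smoothed two-scale expansion, as in [17]. Let $\|g\|\le1$ in $\mathcal H$, and let $\Pi_\Gamma,\Pi_{\mathbb T}$ be the projections onto the two subspaces. For $|\arg\lambda|\le3\pi/4$, set
$$v=(\lambda-\Delta_\Gamma)^{-1}\Pi_\Gamma g,\qquad V=M(\lambda-\nabla\cdot A\nabla)^{-1}\Pi_{\mathbb T}g,\qquad\tilde V=V|_\Gamma+\sum_j\chi_j\partial_jV.$$
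Let $\|f\|_*^2=\varepsilon^2\sum_z\sup_{B(z,4r)}|f|^2$. Since $\|Mf\|_*\lessapprox\|f\|$, Fourier series give
$$|\lambda|\,\|V\|_*+|\lambda|^{1/2}\|\nabla V\|_*+\|\nabla^2V\|_*\lessapprox1. \tag{10}$$

Given $\phi\in H^1(\Gamma)$, put $\Phi=M\Pi_{\mathbb T}\phi$. On $B(z,4r)$, both $\Phi$ and $M\Phi$ are averages of values of $\phi$ in $B(z,8r)$. Summing Lemma 3 over these discs gives
$$\|\phi-\Phi\|+\|\phi-M\Phi\|+\|\phi-\Phi|_\Gamma\|_*+\varepsilon\|\nabla\Phi\|_*\lessapprox\varepsilon\,\mathcal E(\phi)^{1/2}. \tag{11}$$

We have $\tilde V'=\sum_j\big(\psi_j'\partial_jV+\chi_j(\partial_jV)'\big)$. Writing $\approx$ for equality up to an error $\lessapprox\varepsilon(\|\phi\|+\mathcal E(\phi)^{1/2})$, we obtain
$$\begin{aligned}
\int\tilde V'\phi'\,dm&\approx\sum_j\int\psi_j'\,\partial_jV\,\phi'\,dm=-\sum_j\int\phi\,\nabla\partial_jV\cdot dJ_j\\
&\approx-\sum_j\int\Phi\,\nabla\partial_jV\cdot dJ_j\\
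&=\int\hat A\nabla V\cdot\nabla\Phi\,dx+\sum_j\int\Theta_j\,\nabla^\perp\Phi\cdot\nabla\partial_jV\,dx\approx\int A\nabla V\cdot\nabla\Phi\,dx.
\end{aligned}$$
The first line uses $\chi_j\prec\varepsilon$ and harmonicity. The second uses (9)–(11). The third uses integration by parts, $\nabla^\perp\cdot\nabla=0$ and Proposition 2.

Let $w=v-\tilde V$. Subtracting the weak equation for $V$ from that for $v$ gives
$$\lambda(w,\phi)+\int w'\phi'dm\approx(g,\phi-M\Phi)+\lambda(V,\Phi-\phi)+\lambda(V-\tilde V,\phi),$$
with bilinear pairings in $\mathcal H$. By Lemma 2(iv) and Proposition 1, $\|V-\tilde V\|\lessapprox\varepsilon\|\nabla V\|_*$. By (10) and (11), the left side is therefore
$$\lessapprox\varepsilon(1+|\lambda|^{-1/2})\big(|\lambda|\|\phi\|^2+\mathcal E(\phi)\big)^{1/2}.$$
Take $\phi=\bar w$ and use the restriction on $\arg\lambda$. Then $|\lambda|\|w\|^2+\mathcal E(w)\lessapprox\varepsilon^2(1+|\lambda|^{-1})$, and Lemma 3 gives
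$$\sup_\Gamma|w|\lessapprox\varepsilon(1+|\lambda|^{-1}).$$

Integrate against $e^{\lambda t}d\lambda/(2\pi i)$ along the boundary of $\{|\lambda|\ge1/t,\ |\arg\lambda|\le3\pi/4\}$. With $f=e^{t\nabla\cdot A\nabla}\Pi_{\mathbb T}g$, the result is
$$\sup_\Gamma\big|e^{t\Delta_\Gamma}\Pi_\Gamma g-Mf-\chi\cdot\nabla Mf\big|\lessapprox\varepsilon(1+1/t).$$
Since $\sup|\nabla f|\lesssim1/t$, we may replace $Mf+\chi\cdot\nabla Mf$ by $f$. Taking the supremum over $g$ proves the first bound in (4). The second follows from Lemma 3 and $\mathcal E(e^{t\Delta_\Gamma}\Pi_\Gamma g)\lesssim1/t$.

The first bound in (5) follows from (4), because $p_t(s,s')=(p_{t/2}(s,\cdot),p_{t/2}(s',\cdot))$, and likewise for $\bar p_t$.

For the last bound we use [18, Theorem 4.1]: a continuous heat kernel that satisfies the Davies–Gaffney estimate for a metric $d$, and is at most $K/t$ on the diagonal for all $t$, is at most $CKt^{-1}e^{-d^2/(5t)}$. The Davies–Gaffney estimate holds for the geodesic distance $d(s,s')\ge|s-s'|$, because $\Delta_\Gamma$ generates a strongly local Dirichlet form with this intrinsic metric. Apply the result to $e^{-t}p_t$ for $t\le1$, and use (4) for $t>1$. ∎

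*Proof of Theorem 2.* Let $W$ be white noise on $(0,\infty)\times\Gamma\times\mathbb T$ with control measure $dt\otimes\varpi$. Put
$$u(s)=c_\alpha^{1/2}\int t^{(\alpha-1)/2}e^{-\kappa^2t/2}p_{t/2}(s,s')\,W(dt,ds',dx). \tag{12}$$
Define $U(y)$ by the same formula with $\bar p_{t/2}(y,x)$. Both fields have the required covariance. By (4),
$$\mathsf E_\Gamma|u(s)-U(s)|^2\prec\varepsilon^2+\int_0^1t^{\nu}\min\{t^{-1},\varepsilon^2t^{-2}\}\,dt\prec\varepsilon^{2\beta}. \tag{13}$$
Since $\alpha>1$ and $|f(s)-f(s')|^2\le|\Gamma|\,d(s,s')\int|f'|^2dm$, the increments of $u$ have variance $\lesssim|\Gamma|\,d(s,s')$. Those of $U$ have variance $\lesssim d(s,s')^\beta$. Thus $\Gamma$ can be covered by $(N/\eta)^C$ balls of radius $\eta<1$ in the canonical metric of $u-U$. Dudley's entropy bound and Gaussian concentration now turn (13) into the stated uniform bound. ∎

*Proof of Corollary 1.* For $|s-s'|\ge d_0$, use the first bound in (5) for $t\ge\varepsilon^{1/2}$ and the second for smaller $t$. This gives $\varrho(s,s')\lesssim1$. The first bound also gives
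$$p_t(s,s)\gtrsim1/t,\qquad r^2\le t\le1. \tag{14}$$
Hence $\varrho(s,s)\gtrsim\int_{r^2}^1t^{\alpha-2}dt$, and both claims follow. ∎

## 6. Proofs of the results in Section 4

Let $(\lambda_k,\varphi_k)$ be the eigenpairs of $L$ in $L_2(m)$. Taking $t=1/\Lambda$ in (4), and then summing over dyadic ranges, gives for $\Lambda\ge1$
$$\#\{k:\lambda_k\le\Lambda\}\prec\Lambda,\qquad\sum_{\lambda_k>\Lambda}\lambda_k^{-\alpha}\varphi_k(s)^2\prec\Lambda^{-\nu}. \tag{15}$$
Split (12) at $t_0=h^2N^{-\delta}$ into independent *fine* ($t<t_0$) and *coarse* parts. By (5), the fine part has negligible covariance between points at distance $\gtrsim h$. The same is true for $U$.

**Lemma 4.** *The covariance matrix of $u$ on any $h/8$-separated set satisfies $h^{2\nu}\prec\lambda_{\min}$. For a design, also $\lambda_{\min}(\Sigma)\prec h^{2\nu}$.*

*Proof.* The fine covariance matrix is diagonal up to a negligible error, with entries $\gtrsim t_0^\nu$ by (14). This proves the first claim. By (15) with $\Lambda=nN^{-\delta}$, the matrix $\Sigma$ is the sum of a matrix of rank at most $n/2$ and a positive semidefinite matrix of trace $\lessapprox nh^{2\nu}$. Restricting to the kernel of the first matrix proves the second claim. ∎

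*Proof of Theorem 3(i).* By (A.1), it suffices to bound the Frobenius norm of $\bar\Sigma^{-1/2}(\Sigma-\bar\Sigma)\bar\Sigma^{-1/2}$. We use $\|\bar\Sigma^{-1}\|_{\rm op}\lesssim h^{-2\nu}$ from (A.2).

By (4), the diagonal entries of the two fine matrices differ by
$$\prec\int_0^{t_0}t^{\nu}\min\{t^{-1},\varepsilon t^{-3/2}\}\,dt\prec\varepsilon^{2\nu}+\varepsilon h^{2\nu-1}.$$
The fine parts thus contribute $\prec n(\varepsilon/h)^{4\nu}+n\varepsilon^2h^{-2}$ to the squared norm.

Write the coarse data vectors as $TW$ and $\bar TW$, for linear operators $T$ and $\bar T$. Then $\|\bar\Sigma^{-1/2}\bar T\|_{\rm op}\le1$. The coarse parts therefore contribute at most $2D+D^2$ to the norm, where
$$D^2=\|\bar\Sigma^{-1/2}(T-\bar T)\|_{\rm HS}^2\prec nh^{-2\nu}\varepsilon^2\Big(1+\int_{t_0}^1t^{\nu-2}dt\Big)\lessapprox n\varepsilon^2(h^{-2\nu}+h^{-2}).$$
Substitute $h^2=1/n$ and $\varepsilon^2=1/N$. The term $D^2$ in $2D+D^2$ can be absorbed because $\operatorname{TV}\le1$. ∎

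The lower bounds come from two local properties. First, a function that obeys the Kirchhoff condition cannot follow a smooth planar function through an unbalanced junction.

**Lemma 5.** *There are $c,c_1>0$, depending only on $c_0$, with the following property. Let $v$ be an unbalanced junction, and let $\vartheta\in\mathbb R^2$ satisfy $|b_v\cdot\vartheta|\ge G>0$. Suppose that $f$ obeys the Kirchhoff condition at $v$, with $|f''|\le c_1G/\varepsilon$ on the star. Suppose that $|\nabla k-\vartheta|\le c_1G$ on $B(v,c_0\varepsilon)$. Then $|f-k|\ge cG\varepsilon$ on a part of the star of length at least $c\varepsilon$.*

*Proof.* For small $c_1$, the derivative of $y\mapsto\sum_e(f-k)(v+y\xi_e)$ is within $G/2$ of $-b_v\cdot\vartheta$ on $[0,c_0\varepsilon]$. The sum therefore has modulus at least $c_0G\varepsilon/8$ on half of this interval. At each such $y$, one of its $d_v$ terms has modulus at least $c_0^2G\varepsilon/8$. ∎

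Second, the variance dips at a junction. This was observed numerically in [2], and the next lemma quantifies it.

**Lemma 6.** *Let $1<\alpha<3/2$, $\eta>0$ and $y_0=\varepsilon N^{-\eta}$. There is $C_\alpha>0$ such that w.o.p., uniformly over unbalanced junctions $v$ and $y\in[y_0,2y_0]$,*
$$\sum_e\big[\varrho(v+y\xi_e,v+y\xi_e)-\varrho(v,v)\big]=(C_\alpha+o(1))(d_v-2)\,|\Gamma|\,y^{2\alpha-1}.$$

*Proof.* Split (3) at $t_1=\varepsilon^2N^{-\delta}$, with $\delta$ much smaller than $\eta$. For $t\le t_1$, the strong Markov property and (5) show that killing the diffusion at $\partial B(v,2c_0\varepsilon)$ changes $p_t$ negligibly on the star. The same holds on the infinite star, whose heat kernel is given by reflection. Up to a negligible error,
$$p_t(v+y\xi_e,v+y\xi_e)=|\Gamma|(4\pi t)^{-1/2}\big(1+(2/d_v-1)e^{-y^2/t}\big).$$
Since $t_1/y^2\to\infty$, these times give the stated term, with
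$$C_\alpha=c_\alpha(4\pi)^{-1/2}\int_0^\infty t^{\alpha-3/2}(1-e^{-1/t})\,dt<\infty.$$

For $t>t_1$, put $q=1+1/t$ and $Y_e(y)=p_{t/2}(v+y\xi_e,\cdot)\in\mathcal H$. The spectral theorem and (4) give $\|Y_e''\|\prec q^{3/2}$. Comparison with $\bar p_{t/2}$ through (4) gives $\|Y_e(c_0\varepsilon)-Y_e(0)\|\prec\varepsilon q$. Hence $\|Y_e'\|\prec q+\varepsilon q^{3/2}\lessapprox q$.

The vectors $Y_e(0)$ coincide, and $\sum_eY_e'(0)=0$. Therefore
$$\sum_e\big(\|Y_e(y)\|^2-\|Y_e(0)\|^2\big)\lessapprox y^2q^2.$$
These times contribute $\lessapprox y^2\varepsilon^{2\alpha-4}$. This is $o(\varepsilon^{-1}y^{2\alpha-1})$ for small $\delta$, because $\alpha<3/2$. ∎

*Proof of Theorem 3(ii).* We choose $\delta$ small in terms of $\alpha$ and $\theta$.

*Step 1: reduction to local contrasts.* Suppose that $\check\alpha\le\alpha-\delta$ or $\sigma^2\ge h^{2\nu-2\delta}$. Then $\lambda_{\min}(\check\Sigma)\gtrsim h^{2\nu-2\delta}$, by (A.2) with exponent $\alpha-\delta$ and comparison of spectra. Lemma 4 and (A.1) give the conclusion, uniformly over these parameters. We may thus assume that $\check\alpha>\alpha-\delta$ and $\sigma^2<h^{2\nu-2\delta}$.

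Group the sites into $\asymp n$ disjoint blocks of $(2K+1)\times(2K+1)$ sites, where $K$ is a large constant. In a block, let $s$ be the central site and $Q$ its square. Let $a_j^\pm$ be the sites in the squares $Q\pm Khe_j$.

Let $Pf=\sum_if(s_i)l_i$ be the least squares polynomial of degree at most $\lceil\alpha\rceil$ fitted at the sites of the block, omitting $s$ and the outermost ring. The polynomials $l_i$ are bounded on the block (see the Appendix). Define vectors in $\mathbb R^n$ by
$$g^\top f_S=f(s)-Pf(s),\qquad w_j^\top f_S=f(a_j^+)-f(a_j^-)\quad(j=1,2),\qquad w_0^\top f_S=f(s)-f(a_1^+).$$
By (A.3), the Gram matrix under $\check\Sigma$ of the vectors $g$ from the different blocks has operator norm $\lessapprox h^{2\nu}$. By (A.5), $w_j^\top\check\Sigma w_j\lessapprox h^{2\beta}$. Put $Z_j=g^\top(\Sigma-\check\Sigma)w_j$ and $E=\check\Sigma^{-1/2}(\Sigma-\check\Sigma)\check\Sigma^{-1/2}$. Then
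$$\sum_{\rm blocks}\sum_{j=0}^2Z_j^2\lessapprox h^{2\beta}\sum_{\rm blocks}|E\check\Sigma^{1/2}g|^2\lessapprox h^{2\beta+2\nu}\|E\|_F^2. \tag{16}$$
Condition on $\Gamma$ and on all non-central sites. In each block, $Z_j$ is then a function of $s\in\Gamma\cap Q$, and the blocks are independent.

*Step 2: with $G=h^{2\beta-1}$, we have $\max\{|Z_1|,|Z_2|\}\gtrsim G\varepsilon$ on a fixed fraction of $\Gamma\cap Q$.*

Let $f_j=\varrho(\cdot,a_j^+)-\varrho(\cdot,a_j^-)$, and define $\bar f_j$ and $\check f_j$ likewise from $\bar\varrho$ and $\check\varrho$. Then
$$Z_j=f_j-k_j,\qquad k_j=\check f_j+P(f_j-\check f_j).$$
We need four facts.

(a) On $Q$, the function $f_j$ obeys the Kirchhoff conditions and $f_j''\prec G/h$. Indeed, $L\varrho(\cdot,a)$ equals, weakly, the kernel (3) with exponent $\alpha-1$. By (5), that kernel is $\prec h^{2\beta-2}$ at distance $\gtrsim h$ from $a$.

(b) The oscillation of $f_j-\bar f_j$ on the block is $\lessapprox(\varepsilon h)^\beta$. To see this, note that an increment of $f_j$ is the covariance of two increments of $u$. The corresponding increments of $U$ have standard deviation $\lessapprox h^\beta$, and (13) bounds the differences.

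(c) On $Q$, $|\nabla^2\bar f_j|+|\nabla^2k_j|\lessapprox G/h$. This follows from (A.5), since by (b) the polynomial is fitted to values with oscillation $\lessapprox Gh$.

(d) For $x\in Q$ and $b\in\mathbb R^2$, $\max_j|b\cdot\nabla\bar f_j(x)|\gtrsim G|b|$. Indeed, (A.6) shows that $\nabla\bar f_j(x)$ is a positive number of size $\gtrsim G$ times $He_j+O(1/K)+o(1)$.

Divide $Q$ into squares of side $R\asymp h(\varepsilon/h)^{\beta/2}$. For small $\delta$ we have $R\gg r$. On each small square, $f_j-\bar f_j$ varies by $o(GR)$, by (b). The gradients $\nabla\bar f_j$ and $\nabla k_j$ vary by $o(G)$, by (c). Fix a small constant $c_2$ and distinguish two cases.

Suppose that $|\nabla k_j-\nabla\bar f_j|\ge c_2G$ at the centre for some $j$. Then $Z_j$ is within $o(GR)$ of an affine function of slope at least $c_2G$. Hence $|Z_j|\gtrsim GR\ge G\varepsilon$ on a corner square of side $R/8$.

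Otherwise, (a) and (d) allow us to apply Lemma 5 at every unbalanced junction whose star lies in the square. We take $\vartheta=\nabla\bar f_j(v)$ for a suitable $j$, and a constant multiple of $G$.

In both cases, Lemma 2 shows that the bound holds on a fixed fraction of the length. This proves the step.

By a Chernoff bound, the left side of (16) is now $\gtrsim nG^2\varepsilon^2$, except with conditional probability $e^{-cn}$. Consequently,
$$\|E\|_F^2\ge N^{-C\delta}\,n\varepsilon^2h^{2\beta-2-2\nu}=N^{-C\delta}\,\frac{n^{\max\{2,\alpha\}}}{N}. \tag{17}$$

*Step 3: the variance contrast, for $\alpha<3/2$.* Here $\beta=\nu<1/2$. By (5),
$$\varrho(s,a)-\bar\varrho(s-a)\lessapprox\varepsilon h^{2\nu-1}\qquad\text{for }|s-a|\ge h/2.$$
Expand $Z_0$ and make this replacement in every term except $\varrho(s,s)$. By (A.5), the other terms then form a planar function of $s$ with gradient $\lessapprox h^{2\nu-1}$. On each star, $Z_0(s)$ therefore equals $\varrho(s,s)$ plus a constant, up to an error
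$$\lessapprox\varepsilon h^{2\nu-1}=\varepsilon^{2\nu}(\varepsilon/h)^{1-2\nu}.$$

For small $\eta$ and $\delta$, this error is $o(|\Gamma|y_0^{2\alpha-1})$. By Lemma 6, $|\sum_eZ_0(v+y\xi_e)|\gtrsim|\Gamma|y_0^{2\alpha-1}$ for a fixed fraction of $y\in[y_0,2y_0]$, whatever the constant is. Lemma 2(iii) then shows that $|Z_0|\gtrsim\varepsilon^{2\nu}N^{-2\eta}$ with conditional probability $\gtrsim N^{-\eta}$. Except with conditional probability $\exp(-cnN^{-\eta})$, (16) gives
$$\|E\|_F^2\ge N^{-C\delta-5\eta}\,n(\varepsilon/h)^{4\nu}=N^{-C\delta-5\eta}\,\frac{n^{2\alpha-1}}{N^{2\alpha-2}}. \tag{18}$$

*Step 4: uniformity.* The $Z_j$ are uniformly Lipschitz in the finitely many parameters of $\check\Sigma$, which now lie in a bounded set. A union bound over a net of mesh $N^{-C}$ makes the lower bounds on $\sum Z_j^2$ simultaneous over all parameters. Hence (17) and (18) also hold simultaneously.

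If $\theta>\theta_*(\alpha)$, the right side of (17) for $\alpha\ge3/2$, or of (18) for $\alpha<3/2$, exceeds a positive power of $N$ when $\eta$ and $\delta$ are small. Now apply (A.1). ∎

*Proof of Theorem 4.* We first show that both predictors are stable:
$$\|I_\Gamma y\|_{L_2(m)}+\|I_Ey\|_{L_2(m)}\prec h|y|,\qquad y\in\mathbb R^n. \tag{19}$$
For $I_E$, this follows from (A.2), (A.4) and Lemma 2(i).

On the network, summing Lemma 3 over the discs $B(s_i,2h)$ gives $\|f\|^2\prec h^2|f_S|^2+h^2\mathcal E(f)$. Also, $\mathcal E(f)^{1/2}\lesssim\|f\|^{1-1/\alpha}\|L^{\alpha/2}f\|^{1/\alpha}$. Young's inequality yields
$$\|f\|\prec h|f_S|+h^\alpha\|L^{\alpha/2}f\|. \tag{20}$$
By Lemma 4, $\|L^{\alpha/2}I_\Gamma y\|^2=y^\top\Sigma^{-1}y\prec h^{-2\nu}|y|^2$. This proves (19).

Write $u=\sum_k\lambda_k^{-\alpha/2}X_k\varphi_k$, with independent standard normal $X_k$. Kriging is an orthogonal projection for the norm $\|L^{\alpha/2}\cdot\|$, so (20) gives $\|\varphi_k-I_\Gamma(\varphi_k)_S\|\prec h^\alpha\lambda_k^{\alpha/2}$. By (15), the terms with $\lambda_k\le n$ contribute $\prec nh^{2\alpha}=h^{2\nu}$ to $R_\Gamma^2$. By (15) and (19), so do the remaining terms.

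Conversely, a fixed fraction of $\Gamma$ lies at distance at least $h/8$ from $S$. At such a point $s$, Lemma 4 applied to $S\cup\{s\}$ bounds the kriging variance from below. Hence $h^{2\nu}\prec R_\Gamma^2$.

Let $R(I,X)$ be the root mean squared error in $L_2(m)$ of the predictor $I$ for the field $X$. By (13) and (19), $R(I,u)-R(I,U)\prec\varepsilon^\beta$ for both predictors. Each predictor is optimal for its own field, so
$$R(I_\Gamma,u)\le R(I_E,u),\qquad R(I_E,U)\le R(I_\Gamma,U).$$
This proves (i). Part (ii) follows, because $\theta<1$ and $\theta\nu<1$ imply $\theta\nu<\beta$.

In (iii) we have $\alpha>2$, and the upper bound follows from (i). For the lower bound, let $g$ be one of the four functions $\cos2\pi x_j$, $\sin2\pi x_j$. Put
$$f=e^{\Delta_\Gamma}\Pi_\Gamma g,\qquad\bar f=e^{-4\pi^2A_{jj}}g,\qquad k=I_Ef_S.$$
By (4), $f-\bar f\prec\varepsilon$ and $f''\prec1$ on $\Gamma$. Since $\|L^{\alpha/2}f\|\lesssim1$, and the Hilbert–Schmidt norm dominates the operator norm, $R_E\gtrsim\|f-k\|_{L_2(m)}$.

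The function $F=k-\bar f$ satisfies $|F_S|^2\prec n\varepsilon^2$. By (A.2), $\|F\|_{H^\alpha}\lesssim1+h^{-\nu}|F_S|$. Thus (A.4) gives
$$\frac1n\sum_i\sup_{Q_i}|\nabla F|^2\prec n\varepsilon^2+h^{2\nu}.$$
On at least half of the squares $Q_i$, we therefore have $\nabla k=\nabla\bar f+o(1)$ for all four choices of $g$. At each unbalanced junction, one choice has $|b_v\cdot\nabla\bar f(v)|\gtrsim1$. Lemmas 5 and 2(iii) show that the four values of $\|f-k\|^2_{L_2(m)}$ sum to $\gtrsim\varepsilon^2$. Hence $R_E^2\gtrsim N^{-1}$. ∎

## 7. Discussion

On a dense network, the exponent $\alpha$ has two meanings. It gives smoothness $\alpha-1/2$ below the edge length and $\alpha-1$ above it. In particular, the choice $\alpha=1$ behaves like an exponential model only on single edges, whereas $\alpha=2$ produces Whittle's planar model.

The gap between the two thresholds matters for model comparison. For $\theta_*<\theta<\min\{1,1/(\alpha-1)\}$, the likelihood decisively favours the network model over the planar one, although the two predict equally well.

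Our estimates identify exponents, and do not decide the critical cases or the regime $\theta\ge1$. The thresholds concern exact observations. With Gaussian measurement error of fixed variance, (13) bounds the squared total variation distance by $\prec nN^{-\beta}$, so noise can delay detection considerably.

The torus removes boundary effects, and the networks are stationary. Bounded cities with varying street density should lead to non-stationary planar fields. Balanced networks, such as the square grid, violate (A3) and may have larger thresholds. River networks violate (A1) and need a different limit.

## Appendix. Gaussian measures and planar Matérn fields

**Total variation.** Let $E=\check\Sigma^{-1/2}(\Sigma-\check\Sigma)\check\Sigma^{-1/2}$, and let $\mu_i$ be the eigenvalues of $I+E$. The Hellinger affinity is $\prod_i(2\sqrt{\mu_i}/(1+\mu_i))^{1/2}$, and its $i$th factor is at most $(1+(\mu_i-1)^2/16)^{-1/8}$. Together with Pinsker's inequality, this gives
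$$\operatorname{TV}\le2\|E\|_F,\qquad1-\operatorname{TV}\le\min\big\{(1+\|E\|_F^2/16)^{-1/8},\ (4\mu_{\min})^{1/4}\big\}. \tag{A.1}$$

**Sampling inequalities.** The following facts hold for every fixed $\alpha>1$; see [19, 20] for the underlying approximation theory. The Cameron–Martin space of $U$ is $H^\alpha(\mathbb T)$, and $I_Ey$ is the interpolant of least norm. Comparing it with a sum of disjoint bumps of width $\asymp h$ gives
$$\|I_Ey\|_{H^\alpha}^2\asymp y^\top\bar\Sigma^{-1}y\lesssim h^{-2\nu}|y|^2. \tag{A.2}$$

Consider squares $B$ of side $\asymp h$ with bounded overlap. The Bramble–Hilbert lemma and the scaled Sobolev embedding give polynomials $P_B$ of degree at most $\lceil\alpha\rceil$ with
$$\sum_B\sup_B|F-P_B|^2\lesssim h^{2\nu}\|F\|_{H^\alpha}^2.$$
For $\alpha>2$, the same bound holds for $h\nabla(F-P_B)$. If each $g_B$ is a combination of evaluations in $B$ that has bounded total weight and annihilates these polynomials, then
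$$\sum_B|g_B(F)|^2\lesssim h^{2\nu}\|F\|_{H^\alpha}^2. \tag{A.3}$$
Equivalently, the covariance matrix of the $g_B(U)$ has operator norm $\lesssim h^{2\nu}$.

By Markov's polynomial inequality, a polynomial of fixed degree on a square of side $Kh$ is bounded by twice its maximum over any $3h$-dense subset, once $K$ is large. This bounds the least squares weights of Section 6. It also gives
$$\sum_i\sup_{B(s_i,2h)}\big(|F|^2+\mathbf 1_{\{\alpha>2\}}h^2|\nabla F|^2\big)\lesssim|F_S|^2+h^{2\nu}\|F\|_{H^\alpha}^2. \tag{A.4}$$

**Behaviour near the origin.** Insert the periodized Gaussian kernel in (3). Uniformly over the compact parameter set, for $\check\alpha\ge\alpha-\delta$ and $|y|\asymp h$,
$$|\check\varrho(y)-\check\varrho(0)|+h|\nabla\check\varrho(y)|+h^2|\nabla^2\check\varrho(y)|\lessapprox h^{2\beta}. \tag{A.5}$$
The bound on the first term holds for all $|y|\lesssim h$, and the same estimates apply to $\bar\varrho$. Finally, as $y\to0$,
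$$\nabla\bar\varrho(y)=-\phi(y)\big(Hy+o(|y|)\big),\qquad\phi(y)\gtrsim|y|^{2\beta-2}, \tag{A.6}$$
where $H$ is positive definite with eigenvalues $\asymp1$. For $\nu>1$, take $\phi=1$ and $H=-\nabla^2\bar\varrho(0)$. For $\nu\le1$, take $H=A^{-1}$ and $\phi(y)$ proportional to $\int_0^\infty t^{\nu-2}e^{-\kappa^2t-y^\top A^{-1}y/(4t)}dt$. This tends to infinity, while the other terms of the periodization have total gradient $O(|y|)$.

## References

[1] E. Anderes, J. Møller and J. G. Rasmussen. Isotropic covariance functions on graphs and their edges. *Ann. Statist.* 48 (2020).

[2] D. Bolin, A. B. Simas and J. Wallin. Gaussian Whittle–Matérn fields on metric graphs. *Bernoulli* 30 (2024). arXiv:2205.06163.

[3] D. Bolin, A. B. Simas and J. Wallin. Markov properties of Gaussian random fields on compact metric graphs. arXiv:2304.03190.

[4] D. Bolin, A. B. Simas and J. Wallin. Statistical inference for Gaussian Whittle–Matérn fields on metric graphs. arXiv:2304.10372.

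[5] L. Jiang and D. Bolin. Modeling spatially obfuscated street-crime data using log-Gaussian Cox processes on metric graphs. arXiv:2608.27117.

[6] C. Gloaguen, F. Fleischer, H. Schmidt and V. Schmidt. Fitting of stochastic telecommunication network models via distance measures and Monte-Carlo tests. *Telecommun. Syst.* 31 (2006).

[7] V. V. Zhikov and A. L. Piatnitski. Homogenization of random singular structures and random measures. *Izv. Math.* 70 (2006).

[8] A. Rousselle. Quenched invariance principle for random walks on Delaunay triangulations. *Electron. J. Probab.* 20 (2015).

[9] S. Holden and G. Vasil. A continuum limit for dense spatial networks. arXiv:2301.07086.

[10] L. Chiarini and W. M. Ruszel. Stochastic homogenization of Gaussian fields on random media. arXiv:2201.12013.

[11] D. Sanz-Alonso and R. Yang. The SPDE approach to Matérn fields: graph representations. *Statist. Sci.* 37 (2022).

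[12] P. Dario and C. Gu. Quantitative homogenization of the parabolic and elliptic Green's functions on percolation clusters. *Ann. Probab.* 49 (2021).

[13] S. Armstrong and R. Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv preprint (2023).

[14] A. Gloria and F. Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. *Ann. Probab.* 39 (2011).

[15] S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. *Ann. Probab.* 33 (2005).

[16] M. Ajtai, J. Komlós and G. Tusnády. On optimal matchings. *Combinatorica* 4 (1984).

[17] V. V. Zhikov and S. E. Pastukhova. Operator estimates in homogenization theory. *Russian Math. Surveys* 71 (2016).

[18] T. Coulhon and A. Sikora. Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem. *Proc. Lond. Math. Soc.* 96 (2008).

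[19] T. Dupont and R. Scott. Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34 (1980).

[20] H. Wendland. *Scattered Data Approximation.* Cambridge University Press (2005).
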